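\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ex}{\operatorname{ex}}

\title{Tilted Sperner families: the exact solution,\\
and how few pairs need be forbidden}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p<q$ be coprime positive integers. Kalai asked how large a family of
subsets of $[n]$ can be if it contains no distinct $A,B$ with
$q|A\setminus B|=p|B\setminus A|$. Leader and Long found the answer
asymptotically, and exactly for the ratio $1:2$ when $n$ is even and
sufficiently large. We determine the maximum and all extremal families for
every $n$, $p$ and $q$.

We then forbid only those pairs whose two differences form at most $k$ runs.
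If $q/p>3+2\sqrt2$, the Leader--Long asymptotic bound already holds for $k=3$.
If $q/p<3+2\sqrt2$, it holds if and only if $k\to\infty$. We also determine
the order of magnitude for tilted Sperner families with patterns. This answers
a question of Long and proves a conjecture of Gerbner and Vizer.
\end{abstract}

\section{Introduction}

Throughout, $1\le p<q$ are coprime, and
\[
d=q-p,\quad s=p+q,\quad \theta=d/s,\quad m=\lfloor n/2\rfloor,\quad
b(i)=\binom ni,\quad W=b(m).
\]
A pair $(A,B)$ of subsets of $[n]$ is \emph{tilted} if $|A\setminus B|=pt$ and
$|B\setminus A|=qt$ for some integer $t\ge1$. In that case $|B|=|A|+dt$. Let
$\ex(n;p,q)$ be the maximum size of a family with no tilted pair.

\subsection*{Previous results}

Answering a question of Kalai, Leader and Long \cite{LL} proved that for fixed
$p,q$
\begin{equation}\label{eq:LL}
\ex(n;p,q)=(d+o(1))W .
\end{equation}
For the ratio $1:2$ and \emph{sufficiently large even} $n$, they showed that
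there is a unique extremal family $\mathcal B_0$, which is a union of layers.
They noted that this fails for $n=4$. They also remarked, without giving
details, that their method finds an extremal family for any fixed ratio when
$n$ is sufficiently large and $n-d$ is odd.

Long \cite{Long} proved that unions of layers are optimal up to an additive
error $O(2^n/n^{2/3})$ for a wide class of restrictions. Balogh, Treglown and
Wagner \cite{BTW} obtained supersaturation and counting versions of
\eqref{eq:LL}. We know of no exact result beyond those of \cite{LL}.

Call a tilted pair \emph{ordered} if every element of $A\setminus B$ is smaller
than every element of $B\setminus A$. Let $f_<(n)$ be the maximum size of a
family with no ordered tilted pair. For the ratio $1:2$, Long \cite{Long} proved
$f_<(n)=O(e^{120\sqrt{\log n}}\,2^n/\sqrt n)$ and asked whether the first factor
can be removed. Gerbner and Vizer \cite{GV} proved
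$f_<(n)=O(\sqrt{\log n}\,2^n/\sqrt n)$ for every fixed ratio, and conjectured
that $f_<(n)=\Theta(2^n/\sqrt n)$.

\subsection*{The exact solution}

A \emph{level} is an element of $\{0,\dots,n\}$. A \emph{class} is a nonempty
residue class of levels modulo $d$. For a set $I$ of levels, put
$w(I)=\sum_{i\in I}b(i)$. For a level $i$, define
\[
i^+=i+d\Bigl(1+\Bigl\lfloor\min\Bigl\{\frac ip,\frac{n-i}q\Bigr\}\Bigr\rfloor\Bigr),
\qquad
i^-=i-d\Bigl(1+\Bigl\lfloor\min\Bigl\{\frac iq,\frac{n-i}p\Bigr\}\Bigr\rfloor\Bigr).
\]
Let $\Gamma(c)=\{\dots,c^{--},c^-,c,c^+,c^{++},\dots\}$, where in each direction
we stop just before leaving $[0,n]$.

\begin{thm}\label{thm:exact}
For all $n$, $p$ and $q$,
\[
\ex(n;p,q)=\sum_{\text{classes }Q}\ \max_{c\in Q}\,w(\Gamma(c)).
\]
If $n\ne p+q$, the extremal families are exactly the families
$\{A:|A|\in\bigcup_Q\Gamma(c_Q)\}$, where each $c_Q$ attains the maximum in its
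class $Q$. If $n=p+q$, they are the $2^{\binom np}$ families obtained from the
power set by deleting one of $A$ and $[n]\setminus A$ for every $p$-set $A$.
\end{thm}

For $n<p+q$ there are no tilted pairs. For $n>p+q$ the maximisers can usually be
named. Call a level $c$ \emph{central} if $|n-2c|\le d$, that is, if no level in
its class is closer to $n/2$.

\begin{thm}\label{thm:central}
Let $n>p+q$, and suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $q>2p$;
\item[(ii)] $(p,q)=(1,2)$ and $n\notin\{4,8,12\}$;
\item[(iii)] $n\ge4\theta^{-2}\ln n$.
\end{enumerate}
Then the extremal families are exactly those obtained by taking every $c_Q$
central. There is one such family if $n-d$ is odd, and there are two if $n-d$ is
even.

For $(p,q)=(1,2)$ and $n=4,8,12$, the maxima are $10$, $94$ and $1092$. Up to the
reflection $i\mapsto n-i$, the extremal sets of levels are respectively
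$\{0,1,3,4\}$, $\{0,2,5,7,8\}$ and $\{0,1,3,7,10,12\}$.
\end{thm}

The levels of $\mathcal B_0$ are $\Gamma(n/2)$. So the exact theorem of \cite{LL}
holds for an even $n$ if and only if $n\notin\{4,8,12\}$. For every odd $n\ge5$
there are exactly two extremal families for the ratio $1:2$.

Some hypothesis is needed when $q<2p$. For example, if $q=p+1$ and $n=2q$, then
Theorem~\ref{thm:exact} shows that the extremal family consists of all sets
\emph{outside} the middle layer.

\subsection*{Forbidding fewer pairs}

The next theorem answers Long's question and proves the Gerbner--Vizer
conjecture, with the correct dependence on the ratio. (In \cite{GV}, $p$ and $q$
are any distinct nonnegative integers. Dividing by their greatest common divisor
and, if necessary, reversing $[n]$ gives either our setting or Sperner's
theorem.)

\begin{thm}\label{thm:ordered}
For all $n$, $p$ and $q$,
\[
\tfrac14\min\{1,q/\sqrt n\}\,2^n\le f_<(n)\le 3\min\{1,q/\sqrt n\}\,2^n .
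\]
\end{thm}

Finally we ask how many pairs must be forbidden to force the sharp constant in
\eqref{eq:LL}. Say that $(A,B)$ has \emph{at most $k$ runs} if $[n]$ can be
partitioned into at most $k$ intervals, none of which meets both $A\setminus B$
and $B\setminus A$. Let $f_k(n)$ be the maximum size of a family containing no
tilted pair with at most $k$ runs. Clearly
\[
\ex(n;p,q)\le\dots\le f_3(n)\le f_2(n)\le f_<(n).
\]

\begin{thm}\label{thm:runs}
Fix $p$ and $q$.
\begin{enumerate}
\item[(a)] If $q/p>3+2\sqrt2$, then $f_3(n)=(d+o(1))W$.
\item[(b)] If $q/p<3+2\sqrt2$, there are $\gamma,C>0$, depending only on $p$ and
$q$, such that for every $k\ge2$
\[
d+e^{-Ck}\le\liminf_{n\to\infty}\frac{f_k(n)}W
\le\limsup_{n\to\infty}\frac{f_k(n)}W\le d+Ce^{-\gamma k}.
\]
\end{enumerate}
\end{thm}

Thus, for every ratio, \eqref{eq:LL} remains true if we forbid only the tilted
pairs with at most $k(n)$ runs, where $k(n)\to\infty$ arbitrarily slowly. In case
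(b), which includes $1:2$, the condition $k(n)\to\infty$ is also necessary. In
particular, in that case $f_<(n)$ exceeds $dW$ by a constant factor. We do not
determine the asymptotic constant for $f_<(n)$.

\section{Proof of Theorem \ref{thm:exact}}

Levels $i<j$ \emph{conflict} if some tilted pair has sizes $i$ and $j$.
Equivalently,
\begin{equation}\label{eq:conflict}
j-i=dt\quad\text{for an integer $t$ with}\quad pt\le\min\{i,n-j\}.
\end{equation}
This relation is invariant under the reflection $i\mapsto n-i$. It is also
\emph{nested}: if $i\le i'<j'\le j$ lie in one class and $i,j$ conflict, then
$i',j'$ conflict.

A set of levels is a \emph{clique} if all its pairs conflict, and
\emph{independent} if none do. By nesting, a subset of a class is independent as
soon as its consecutive elements do not conflict. When they lie in $[0,n]$, the
numbers $i^+$ and $i^-$ are the nearest levels above and below $i$ in its class
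that do not conflict with $i$. Hence every $\Gamma(c)$ is independent.

Let $\F$ have no tilted pair, and let $\alpha_i$ be the proportion of $i$-sets
that belong to $\F$. The inequality in the next lemma is the averaging argument
of \cite{LL}, applied to an arbitrary clique. We also need its equality case.

\begin{lem}\label{lem:lym}
If $i_0<\dots<i_r$ form a clique, then $\sum_h\alpha_{i_h}\le1$. If equality
holds, $r\ge1$, and all the $\alpha_{i_h}$ are positive, then $r=1$ and
$(i_0,i_1,n)=(pT,qT,sT)$ for some integer $T$.
\end{lem}

\begin{proof}
Put $t_h=(i_h-i_{h-1})/d$ and $T=\sum_h t_h$. Choose a uniformly random partition
of $[n]$ into labelled parts $Z,O,X_1,\dots,X_r,Y_1,\dots,Y_r$ with
\[
|X_h|=pt_h,\quad |Y_h|=qt_h,\quad |Z|=i_0-pT,\quad |O|=n-i_r-pT.
\]
These sizes sum to $n$, and they are nonnegative by \eqref{eq:conflict}. For
$0\le h\le r$, the set
\[
C_h=Z\cup Y_1\cup\dots\cup Y_h\cup X_{h+1}\cup\dots\cup X_r
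\]
is a uniformly random $i_h$-set. Every pair $(C_h,C_l)$ with $h<l$ is tilted, so
at most one $C_h$ lies in $\F$. Taking expectations proves the inequality.

Under the further hypotheses, $0<\alpha_{i_h}<1$ for all $h$, and every partition
has exactly one $C_h$ in $\F$. Suppose there are two nonempty parts such that
exchanging an element of one with an element of the other changes $C_h$ and no
other $C_l$. Such an exchange cannot change whether $C_h\in\F$. By symmetry, any
two $i_h$-sets with symmetric difference of size $2$ arise in this way. The layer
is connected under these exchanges, so $\alpha_{i_h}\in\{0,1\}$, a contradiction.

If $O\ne\emptyset$, the parts $X_1,O$ have this property with $h=0$. If
$Z\ne\emptyset$, so do $Z,Y_1$. If $r\ge2$, the parts $X_1,X_2$ have it with
$h=1$. Hence $O=Z=\emptyset$ and $r=1$.
\end{proof}

Let $P$ be the polytope of vectors in $[0,1]^{n+1}$ whose sum over every clique
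is at most $1$. The next lemma is an instance of the classical integrality of
interval constraints.

\begin{lem}\label{lem:round}
Every $x\in P$ is a convex combination of indicator vectors of independent sets.
\end{lem}

\begin{proof}
For each class, place half-open intervals of lengths $x_i$ end to end on the real
line, in increasing order of $i$. Choose $u\in[0,1)$ uniformly, and let $I$ be
the set of levels whose interval meets $u+\mathbb Z$. Then $\PP(i\in I)=x_i$.

If $i<j$ conflict, the levels of their class in $[i,j]$ form a clique. The union
of the corresponding intervals is half-open and has length at most $1$, so it
contains at most one point of $u+\mathbb Z$. Thus $I$ is independent.
\end{proof}

The layers indexed by an independent set contain no tilted pair. The two lemmas
therefore give
\begin{equation}\label{eq:LP}
\ex(n;p,q)=\max_{x\in P}\sum_i b(i)x_i=\max_{I\text{ independent}}w(I).
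\end{equation}
The last maximum can be taken in each class separately. Call an independent
subset of a class \emph{optimal} if it has maximum weight.

\begin{lem}\label{lem:seed}
If $I$ is optimal and $c$ is an element of $I$ closest to $n/2$, then
$I=\Gamma(c)$.
\end{lem}

\begin{proof}
Let $i<j$ be consecutive elements of $I$ with $i\ge c$. Then $j\ge i^+$. If
$j>i^+$, replacing $j$ by $j-d$ preserves independence, by nesting. Since
$c<j-d<j$ and $|c-n/2|\le|j-n/2|$, the replacement strictly increases the weight.
So $j=i^+$. The largest element $i$ of $I$ has $i^+>n$, as otherwise we could add
$i^+$. The reflected argument applies below $c$.
\end{proof}

This proves the formula in Theorem~\ref{thm:exact} and identifies the extremal
unions of layers. Now let $\F$ be extremal and suppose that $0<\alpha_i<1$ for
some $i$. We show that $n=s$.

By \eqref{eq:LP}, we cannot increase $\alpha_i$ while staying in $P$. So some
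clique containing $i$ has sum $1$. Discard its zero coordinates and apply
Lemma~\ref{lem:lym}. We obtain $n=sT$, $i\in\{pT,qT\}$ and
$\alpha_{pT}+\alpha_{qT}=1$. This holds for every such $i$, so $pT$ and $qT$ are
the only partly filled levels.

Let $I$ be the independent set of full levels. Then $|\F|=w(I)+b(pT)$. By
Lemma~\ref{lem:lym}, no element of $I$ conflicts with $pT$ or $qT$. If $T\ge2$,
the level $h=pT+d$ lies strictly between $pT$ and $qT=n-pT$. Nesting then shows
that $h\notin I$ and that $I\cup\{h\}$ is independent. Since $b(h)>b(pT)$, this
contradicts extremality. Hence $T=1$ and $n=s$.

When $n=s$, the tilted pairs are exactly the pairs $(A,[n]\setminus A)$ with
$|A|=p$. They form a matching, which gives the last assertion of the
theorem.\qed

\section{Proof of Theorem \ref{thm:central}}

If $n-d$ is odd, every class has exactly one central level. If $n-d$ is even, the
same holds except for one class, which has the two central levels $(n\pm d)/2$.
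These conflict because $n>s$. So the sets $\Gamma((n\pm d)/2)$ are distinct, and
they have equal weight by reflection. By Lemma~\ref{lem:seed}, the first part of
the theorem follows once we show that every optimal set contains a central level.

Suppose that an optimal set $I$ does not, and let $c$ be a central level of its
class. By nesting, at most one element of $I$ on each side of $c$ conflicts with
$c$. Replacing these elements by $c$ cannot increase the weight, and each of them
is lighter than $c$. Hence $I$ has consecutive elements $i<c<j$ with
$b(i)+b(j)\ge b(c)$. Neither is central, so $i<n/2<j$.

Put $a=n-j$. After reflecting if necessary, we may assume $i\le a$. Since $i$ and
$j$ do not conflict, \eqref{eq:conflict} gives $p(j-i)/d>i$. Thus
\begin{equation}\label{eq:exch}
b(i)+b(a)\ge b(c),\qquad i\le a<\min\{c,n-c\},\qquad pj>qi .
\end{equation}

\paragraph{Case (iii).}
For $1\le h\le n/2$ we have $b(h-1)/b(h)=(1-y)/(1+y)\le e^{-2y}$, where
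$y=(n+1-2h)/(n+1)$. Multiplying these bounds over $i<h\le\min\{c,n-c\}$ gives
\[
\frac{b(i)}{b(c)}\le\exp\Bigl(-\frac{(n-2i)^2-(n-2c)^2}{2(n+1)}\Bigr).
\]
From $p(n-i)\ge pj>qi$ we get $n-2i>\theta n$. Also
$n-2i\ge j-i\ge2d\ge2|n-2c|$. Therefore
\[
\frac{b(i)}{b(c)}<\exp\Bigl(-\frac{3\theta^2n^2}{8(n+1)}\Bigr)
\le e^{-\theta^2n/4}\le\frac1n\le\frac2{n+2}.
\]
On the other hand, $b(a)/b(c)\le b(a)/b(a+1)=(a+1)/(n-a)\le n/(n+2)$. These two
bounds contradict \eqref{eq:exch}.

\paragraph{Two estimates for $q\ge2p$.}
In the remaining cases $j\ge2i+1$. Put $u=a-i\ge0$ and $v=j-a=n-2a$. We have
\[
\frac{b(a)}{b(i)}=\prod_{h=1}^u\frac{j+h}{i+h}.
\]
The first factor is at least $2$, and every factor is at least
$1+(j-i)/j\ge3/2$. For $u\ge1$ the product is thus at least
$2(3/2)^{u-1}\ge u+1$. For $u=0$ it equals $1$. So
\begin{equation}\label{eq:two}
b(i)\le\frac{b(a)}{u+1},\qquad\text{while}\qquad
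b(a+1)-b(a)=\frac{v-1}{a+1}\,b(a).
\end{equation}

\paragraph{Case (i).}
Here $d\ge p+1\ge2$. The integer $t=(j-i)/d$ satisfies $t\ge2$ and $pt\ge i+1$,
so $j-i\ge(p+1)t\ge i+3$. Equivalently, $a+1\le v+2u-2$. Since $j$ is not
central, $v>d$, and so $v\ge3$. Thus
\[
(v-1)(u+1)\ge v-1+2u>a+1.
\]
By \eqref{eq:two}, $b(i)+b(a)<b(a+1)\le b(c)$, contradicting \eqref{eq:exch}.

\paragraph{The ratio $1:2$.}
Now $b(c)=b(m)$, and $j\ge2i+1$ says that $a+1\le v+2u$. Suppose first that
$a\le m-2$. Then $v\ge4$ and $(2v-4)(u+1)\ge v+2u\ge a+1$. Hence
\[
b(a+2)-b(a)=\frac{b(a)}{a+1}\Bigl(v-1+(v-3)\frac{j}{a+2}\Bigr)
>\frac{2v-4}{a+1}\,b(a)\ge\frac{b(a)}{u+1}\ge b(i),
\]
contradicting \eqref{eq:exch}. So $a=m-1$ and $i\le\lfloor(n-m)/2\rfloor$.

For $0\le x\le m$ we have $x^-=\lfloor(x-1)/2\rfloor$. Define $U(-1)=0$ and
$U(x)=b(x)+U(x^-)$. By induction, $U$ is strictly increasing on this range, and
$U(x)$ is the greatest weight of an independent set with largest element $x$.
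Using reflection for the levels above $n/2$, we get
\begin{equation}\label{eq:compare}
w(\Gamma(m))=U(m)+U\Bigl(\Bigl\lfloor\frac{n-m-1}2\Bigr\rfloor\Bigr),
\qquad w(I)\le U(m-1)+U(i).
\end{equation}
Optimality of $I$ forces $i>\lfloor(n-m-1)/2\rfloor$. Hence $n-m=2i$, that is,
$n\in\{4i-1,4i\}$.

Let $\rho_i=\binom{4i}{2i}/\binom{4i}{i}$.
\begin{itemize}
\item If $n=4i$, then $b(m)=\rho_i\,b(i)$ and $b(m)-b(m-1)=b(m)/(2i+1)$.
\item If $n=4i-1$, then $b(m)=\frac23\rho_i\,b(i)$ and
$b(m)-b(m-1)=2b(m)/(2i+1)$.
\end{itemize}
In both cases \eqref{eq:exch} implies $\rho_i\le2i+1$. However,
\[
\rho_5=\frac{184756}{15504}>11\qquad\text{and}\qquad
\frac{\rho_{i+1}}{\rho_i}=\frac{27i^2+27i+6}{16i^2+16i+4}\ge\frac32 .
\]
So $i\le4$. As $n>3$, only seven values of $n$ remain. For them, the two
quantities in \eqref{eq:compare} are as follows.
\[
\begin{array}{c|rrrrrrr}
n&4&7&8&11&12&15&16\\ \hline
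w(\Gamma(m))&8&51&88&574&1058&7377&14024\\
U(m-1)+U(i)&10&44&94&519&1092&6492&13854
\end{array}
\]
This contradicts optimality unless $n\in\{4,8,12\}$, which proves case (ii).

For $n\in\{4,8,12\}$, the three sets listed in the theorem are independent and
attain the values in the bottom row. So no optimal set contains a central level.
By the argument above, after reflection every optimal set contains $n-m+1$. It
then equals $\Gamma(n-m+1)$ by Lemma~\ref{lem:seed}, and this is the listed
set.\qed

\section{Proof of Theorem \ref{thm:ordered}}

\paragraph{Upper bound.}
We use products of symmetric chains, as in the two-part Sperner theorem of Katona
and Kleitman (see \cite{Engel}). The proof in \cite{GV} lets the cut point of
$[n]$ depend on the set. We use a single cut.

Let $L=[m]$ and $R=[n]\setminus L$. By the theorem of de Bruijn, Tengbergen and
Kruyswijk (see \cite{Engel}), the power set of an $x$-set can be partitioned into
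$\binom{x}{\lfloor x/2\rfloor}\le2^x/\sqrt{x+1}$ chains, each consisting of sets
of consecutive sizes. Take such partitions for $L$ and $R$.

Let $\mathcal C$ be a chain for $L$ and $\mathcal D$ a chain for $R$. Identify the
sets $A$ with $A\cap L\in\mathcal C$ and $A\cap R\in\mathcal D$ with the points
$(|A\cap L|,|A\cap R|)$ of a $|\mathcal C|\times|\mathcal D|$ grid. Partition this
grid into maximal progressions with difference $(-p,q)$. Counting their last
points shows that there are at most $p|\mathcal D|+q|\mathcal C|$ progressions.
Any two sets in one progression form an ordered tilted pair. Summing over
$\mathcal C$ and $\mathcal D$,
\[
f_<(n)\le\frac{p\,2^n}{\sqrt{|L|+1}}+\frac{q\,2^n}{\sqrt{|R|+1}}
\le\frac{\sqrt2\,(p+q)\,2^n}{\sqrt n}\le\frac{3q\,2^n}{\sqrt n}.
\]
Together with $f_<(n)\le2^n$, this gives the upper bound.

\paragraph{Lower bound.}
We restrict to sets of small discrepancy, as Karpas and Long \cite{KL} did for
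balanced patterns. Let $\mathcal S$ consist of the sets $A$ with
$\bigl|2|A\cap J|-|J|\bigr|<2\sqrt n$ for every final segment $J$ of $[n]$. By
Kolmogorov's maximal inequality, $|\mathcal S|\ge\frac34 2^n$.

Suppose $(A,B)$ is an ordered tilted pair in $\mathcal S$ with parameter $t$.
Some final segment $J$ has $|B\cap J|-|A\cap J|=qt$, so
$1\le t<T:=\lceil2\sqrt n/q\rceil$. Split $\mathcal S$ into $T$ parts according
to $\lfloor|A|/d\rfloor\bmod T$. No part contains an ordered tilted pair. Since
$T\le3\max\{1,\sqrt n/q\}$, the largest part has the required size.\qed

\medskip
We shall need a local form of the upper bound. For a family $\mathcal E$ of
subsets of $[n]$, write $\PP(\mathcal E)=|\mathcal E|/2^n$.

\begin{lem}\label{lem:local}
Suppose $\F$ has no ordered tilted pair. Let $\emptyset\ne S\subseteq[n]$, and
suppose that whether $A\in\mathcal E$ depends only on $A\setminus S$. Then
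\[
|\F\cap\mathcal E|\le6q\sqrt{n/|S|}\;\PP(\mathcal E)\,W.
\]
\end{lem}

\begin{proof}
Fix $A\setminus S$ and apply Theorem~\ref{thm:ordered} on the ordered set $S$.
Summing over the choices of $A\setminus S$ gives
$|\F\cap\mathcal E|\le3q|\mathcal E|/\sqrt{|S|}$. Now use $2^n\le2\sqrt n\,W$.
\end{proof}

\section{Theorem \ref{thm:runs}: upper bounds}

From now on $p$ and $q$ are fixed. Since $s^2=d^2+4pq$,
\[
q/p>3+2\sqrt2\iff\theta^2>\tfrac12\iff d^2>4pq,
\]
and equality is impossible because $q/p$ is rational. The layers
$m,\dots,m+d-1$ show that $f_k(n)\ge(d-o(1))W$ for every $k$.

Fix $\ell\ge1$, put $N=s\ell$, and let $\F$ contain no tilted pair with at most
$3\ell$ runs. We may assume that $N$ divides $n$. Indeed,
$f_k(n+1)\le2f_k(n)$, while $W$ is multiplied by $2+o(1)$ when $n$ increases by
one.

Split $[n]$ into consecutive intervals $B_1,\dots,B_N$ of size $M=n/N$, called
blocks. Arrange these in $\ell$ groups of $s$ consecutive blocks. For
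$A\subseteq[n]$, put
\[
X_j=\frac{2|A\cap B_j|-M}{\sqrt M},\qquad
\tau=\frac1{\theta N}\sum_{j=1}^NX_j=\frac{2|A|-n}{\theta\sqrt{Nn}} .
\]
Write $X=(X_1,\dots,X_N)$, and let $X^g\in\mathbb R^s$ be the part of $X$
belonging to group $g$.

\subsection*{A weighted inequality}

Choose a random $\sigma\in\{-1,1\}^N$ as follows. Independently in each group,
take a uniformly random cyclic shift of the vector with $p$ entries $-1$ followed
by $q$ entries $+1$. Then $\E\sigma_j=\theta$ for every $j$, and $\sigma$ has at
most $3\ell$ constant runs.

Let $L$ and $R$ be the unions of the blocks with sign $-1$ and $+1$ respectively,
so that $|L|=pn/s$ and $|R|=qn/s$. Let $\mu(x,y)=\binom{|L|}x\binom{|R|}y$, which
is zero if $x$ or $y$ is out of range. With $t=t(A)=\lfloor(|A|-m)/d\rfloor$,
define
\[
Y_\sigma(A)=\frac{\mu(|A\cap L|+pt,\ |A\cap R|-qt)}{\mu(|A\cap L|,\ |A\cap R|)} .
\]
We claim that for every $\sigma$,
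\begin{equation}\label{eq:weighted}
\sum_{A\in\F}Y_\sigma(A)\le dW .
\end{equation}

Fix integers $x,y$ with $m\le x+y<m+d$, and order $L$ and $R$ independently at
random. For each $t\in\mathbb Z$ for which it makes sense, form the union of the
first $x-pt$ elements of $L$ and the first $y+qt$ elements of $R$. Any two of
these sets form a tilted pair with at most $3\ell$ runs, so at most one of them
lies in $\F$. Taking expectations,
\[
\sum_A\frac1{\mu(|A\cap L|,|A\cap R|)}\le1,
\]
where $A$ ranges over the members of $\F$ with
$(|A\cap L|,|A\cap R|)\in(x,y)+\mathbb Z(-p,q)$. Multiply by $\mu(x,y)$ and sum
over $(x,y)$. Each $A\in\F$ occurs exactly once, with weight $Y_\sigma(A)$. The
right-hand sides sum to $b(m)+\dots+b(m+d-1)\le dW$. This proves
\eqref{eq:weighted}.

\subsection*{Averaging over $\sigma$}

Fix $K$ and suppose that $\max_j|X_j|\le K$. Put $u=2|A\cap L|-|L|$ and
$v=2|A\cap R|-|R|$. Then $u,v,t=O(\sqrt n)$. The de Moivre--Laplace local limit
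theorem gives, uniformly in such $A$ and in $\sigma$,
\begin{align*}
\ln Y_\sigma(A)&=\frac{u^2-(u+2pt)^2}{2|L|}+\frac{v^2-(v-2qt)^2}{2|R|}+o(1)\\
&=\frac{2st}n(v-u)-\frac{2s^2t^2}n+o(1).
\end{align*}
We have $v-u=\sqrt M\langle X,\sigma\rangle$ and $2st=\tau\sqrt{Nn}+O(1)$.
Therefore
\begin{align*}
\ln Y_\sigma(A)&=\tau\langle X,\sigma\rangle-\tfrac12\tau^2N+o(1)\\
&=\tau^2N\bigl(\theta^2-\tfrac12\bigr)
+\tau\langle X,\sigma-\theta\mathbf 1\rangle+o(1).
\end{align*}
Let $\xi\in\mathbb R^s$ be distributed as $\sigma-\theta\mathbf 1$ restricted to
one group. Then $\E\xi=0$ and $|\xi|^2=s(1-\theta^2)$. By independence of the
groups, $\E_\sigma Y_\sigma(A)=(1+o(1))\Phi(A)$, where
\begin{equation}\label{eq:Phi}
\Phi(A)=e^{\tau^2N(\theta^2-1/2)}\prod_{g=1}^\ell
\E_\xi\, e^{\tau\langle X^g,\xi\rangle}.
\end{equation}

Averaging \eqref{eq:weighted} over $\sigma$ now shows that at most $(d+o(1))W$
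members of $\F$ satisfy both $\Phi(A)\ge1$ and $\max_j|X_j|\le K$.

Each event $|X_j|>K$ depends on a single block, and has probability at most
$2e^{-K^2/2}$ by Hoeffding's inequality. By Lemma~\ref{lem:local}, these events
together contain $O(Ne^{-K^2/2})W$ members of $\F$. Letting $n\to\infty$ and then
$K\to\infty$, we obtain
\begin{equation}\label{eq:good}
|\{A\in\F:\Phi(A)\ge1\}|\le(d+o(1))W .
\end{equation}

By Jensen's inequality, every factor of the product in \eqref{eq:Phi} is at least
$1$. If $\theta^2>1/2$, it follows that $\Phi(A)\ge1$ for every $A$. Taking
$\ell=1$ proves part (a).

\subsection*{The upper bound in part (b)}

It remains to count the members of $\F$ with $\Phi(A)<1$. All constants below
depend only on $p$ and $q$.

Let $\eta=\theta^2/3$ and $V(x)=\E_\xi\langle x,\xi\rangle^2$. For a standard
Gaussian vector $G\in\mathbb R^s$ we have $\E V(G)=s(1-\theta^2)$. Choose $r_0$ so
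large that $V_0(x)=V(x)\mathbf 1_{\{|x|\le r_0\}}$ satisfies
$\E V_0(G)>s(1-\theta^2-\eta)$. There is $\tau_0>0$ such that
\begin{equation}\label{eq:mgf}
\ln\E_\xi\, e^{\tau\langle x,\xi\rangle}\ge\tfrac12(1-\eta)\tau^2V_0(x)
\qquad\text{for all }x\in\mathbb R^s\text{ and }|\tau|\le\tau_0 .
\end{equation}
For $|x|>r_0$ this is Jensen's inequality. For $|x|\le r_0$, the variable
$\langle x,\xi\rangle$ has mean zero and is bounded by $r_0\sqrt s$. By Taylor's
theorem the left side is then $\frac12\tau^2V(x)(1+O(|\tau|))$, uniformly in $x$.

Suppose that $A$ satisfies
\begin{equation}\label{eq:typical}
|\tau|\le\tau_0\qquad\text{and}\qquad
\sum_{g=2}^\ell V_0(X^g)\ge N(1-\theta^2-2\eta).
\end{equation}
Then \eqref{eq:Phi} and \eqref{eq:mgf} give
\[
\ln\Phi(A)\ge\frac{\tau^2N}2\Bigl(2\theta^2-1+(1-\eta)(1-\theta^2-2\eta)\Bigr)
\ge\frac{\tau^2N}2(\theta^2-3\eta)=0 .
\]
So it suffices to count the members of $\F$ that violate \eqref{eq:typical}.

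If the first condition fails, then for $H=[m]$ or $H=[n]\setminus[m]$ we have
\[
\bigl|2|A\cap H|-|H|\bigr|>\tfrac12\tau_0\theta\sqrt{Nn}.
\]
Each of these two events depends only on $A\cap H$ and has probability at most
$2e^{-\tau_0^2\theta^2N/8}$.

The second condition does not depend on the first group, which has $n/\ell$
elements. For a uniformly random $A$, its summands are independent and lie in
$[0,sr_0^2]$. By the central limit theorem, each has mean greater than
$s(1-\theta^2-\eta)$ once $n$ is large. The mean of the sum then exceeds the
threshold in \eqref{eq:typical} by at least $\eta N-s$. By Hoeffding's
inequality, the condition fails with probability at most $C_1e^{-\gamma_1\ell}$,
for some constants $C_1,\gamma_1>0$.

Apply Lemma~\ref{lem:local} to these three events and add \eqref{eq:good}. This
gives
\[
\limsup_{n\to\infty}f_{3\ell}(n)/W\le d+C_2\sqrt\ell\,e^{-\gamma_2\ell}
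\]
for some constants $C_2,\gamma_2>0$. For $k\ge3$, take $\ell=\lfloor k/3\rfloor$.
For $k=2$, use Theorem~\ref{thm:ordered}. The upper bound in (b) follows.

\section{Theorem \ref{thm:runs}: the lower bound}

Assume $d^2<4pq$ and fix $k\ge2$. We shall add to the middle layers a constant
proportion of a distant layer, and delete a smaller number of middle sets to
compensate.

Let $\beta$ be the standard Brownian bridge on $[0,1]$. For $A\subseteq[n]$, let
$\varphi_A\in C[0,1]$ be the piecewise linear function with
\[
\varphi_A(i/n)=\frac2{\sqrt n}\Bigl(|A\cap[i]|-\frac{i|A|}n\Bigr)
\qquad(0\le i\le n).
\]
We use two standard theorems.
\begin{itemize}
\item \emph{The invariance principle for sampling without replacement}
\cite[\S24]{Bill}. If $A$ is a uniformly random $j$-subset of $[n]$ and
$j/n\to1/2$, then $\varphi_A$ converges in distribution to $\beta$ in $C[0,1]$.
\item \emph{The Borell--TIS inequality} \cite[Theorem 2.1.1]{AT}. Let $Z$ be the
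supremum of a separable, almost surely bounded, centred Gaussian process whose
variances are at most $\nu$. Then $\PP(Z\ge\E Z+u)\le e^{-u^2/(2\nu)}$ for all
$u>0$.
\end{itemize}

Let $\mathcal J$ be the collection of unions of at most $k$ subintervals of
$[0,1]$. For $J\in\mathcal J$ and $\varphi\in C[0,1]$, let $|J|$ be the length of
$J$, and let $\varphi(J)$ be the sum of the increments of $\varphi$ over the
components of $J$. Define
\[
\|\varphi\|=\sup_{J\in\mathcal J}\frac{|\varphi(J)|}{p+d|J|}.
\]
This seminorm is at most $2k\|\varphi\|_\infty$, so it is continuous on $C[0,1]$.

Suppose $(A,B)$ is a tilted pair with parameter $t$ and at most $k$ runs. Take the
intervals of the corresponding partition of $[n]$ that meet $A\setminus B$, and
replace each of their elements $i$ by $[(i-1)/n,i/n]$. The resulting set
$J\in\mathcal J$ satisfies
$\varphi_A(J)-\varphi_B(J)=\frac2{\sqrt n}(pt+dt|J|)$. Hence
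\begin{equation}\label{eq:far}
\|\varphi_A\|+\|\varphi_B\|\ge 2t/\sqrt n .
\end{equation}

\begin{lem}\label{lem:bridge}
There is an absolute constant $D$ such that $\E\|\beta\|\le D\sqrt k$ and
\[
\PP\bigl(\|\beta\|\ge D\sqrt k+u\bigr)\le e^{-2pq\,u^2}\qquad\text{for all }u>0.
\]
\end{lem}

\begin{proof}
Use the L\'evy--Ciesielski expansion
$\beta(x)=\sum_{r\ge0}\sum_{h\in H_r}g_h\int_0^xh$. Here the $g_h$ are independent
standard Gaussians, and $H_r$ consists of the $2^r$ normalised Haar functions
supported on the dyadic intervals of length $2^{-r}$.

For $J\in\mathcal J$ and $h\in H_r$ we have $|\int_Jh|\le2^{-r/2}$. This integral
vanishes unless an endpoint of a component of $J$ lies in the interior of the
support of $h$, which happens for at most $2k$ functions $h\in H_r$. By
H\"older's inequality, the contribution of $H_r$ to $|\beta(J)|$ is therefore at
most
\[
2^{-r/2}\min\Bigl\{\sum_{h\in H_r}|g_h|,\
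(2k)^{3/4}\Bigl(\sum_{h\in H_r}g_h^4\Bigr)^{1/4}\Bigr\},
\]
for every $J\in\mathcal J$. The expectation of this quantity is at most
$\min\{2^{r/2},3k^{3/4}2^{-r/4}\}$. Sum over $r$, using the first bound when
$2^r\le k$ and the second otherwise. The total is $O(\sqrt k)$. Since
$p+d|J|\ge1$, the first assertion follows.

The variance of $\beta(J)$ is $|J|(1-|J|)$, and
\[
p+d|J|=p(1-|J|)+q|J|\ge2\sqrt{pq\,|J|(1-|J|)}.
\]
So the variables $\pm\beta(J)/(p+d|J|)$ have variance at most $1/(4pq)$. The
Borell--TIS inequality gives the second assertion.
\end{proof}

Since $d^2<4pq$, we can choose $\Lambda>3D$, depending only on $p$ and $q$, such
that
\[
2pq(\Lambda-3D)^2\ge\tfrac12d^2\Lambda^2+2 .
\]
Put $\lambda=\Lambda\sqrt k$ and $t=\lceil\lambda\sqrt n/2\rceil$, and define
\begin{align*}
\mathcal G&=\{B:|B|=m+dt,\ \|\varphi_B\|<2D\sqrt k\},\\
\mathcal H&=\{A:|A|=m,\ \|\varphi_A\|\ge\lambda-2D\sqrt k\},\\
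\F&=\bigl(\{A:m\le|A|<m+d\}\setminus\mathcal H\bigr)\cup\mathcal G .
\end{align*}
The sizes of a tilted pair are distinct and congruent modulo $d$. So a tilted
pair $(A,B)$ in $\F$ must have $|A|=m$, $B\in\mathcal G$ and parameter $t$. If it
had at most $k$ runs, then \eqref{eq:far} would put $A$ in $\mathcal H$. Hence
$f_k(n)\ge|\F|$.

We have $b(m+dt)/W\to e^{-d^2\lambda^2/2}$. By Lemma~\ref{lem:bridge} and Markov's
inequality, $\PP(\|\beta\|<2D\sqrt k)\ge1/2$. The condition defining $\mathcal G$
is open and the one defining $\mathcal H$ is closed. So the invariance principle
and Lemma~\ref{lem:bridge} give
\[
\liminf_{n\to\infty}\frac{|\mathcal G|}W\ge\tfrac12e^{-d^2\Lambda^2k/2},
\qquad
\limsup_{n\to\infty}\frac{|\mathcal H|}W\le e^{-2pq(\Lambda-3D)^2k}
\le\tfrac14e^{-d^2\Lambda^2k/2}.
\]
Therefore
\[
\liminf_{n\to\infty}f_k(n)/W\ge d+\tfrac14e^{-d^2\Lambda^2k/2}\ge d+e^{-Ck}
\]
for a suitable $C=C(p,q)$. This completes the proof of
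Theorem~\ref{thm:runs}.\qed

\end{document}
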